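\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{axiom}{\sc Axiom}
\newtheorem{defn}{\sc Definition}
\newtheorem{theorem}{\sc Theorem}
\newtheorem{cor}{\sc Corollary}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ext}{ext}

\title{\bf Revealed Bayesian Persuasion without Concavification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent How much theory is needed to tell whether choice data could have
come from Bayesian persuasion? \citet{mensch} characterizes such data by two
axioms, using concavification and Farkas' lemma. I give a short proof of his
theorem that assumes neither. The axioms are necessary because a sender who
returns the receiver to her prior can run his signal again. They are
sufficient because the shortest vector in a convex set built from the data is
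a utility function that rationalizes them.
\end{abstract}

\section{Introduction}

In the model of \citet{kg}, a sender commits to a signal in order to steer the
action of a decision maker (DM). \citet{mensch} asks what this model implies
for an analyst who knows the DM's payoffs and sees her choices in each state
from several menus, but knows nothing of the sender. His main theorem is that
the data are explained by a sender who provides information only when he
strictly gains from it exactly when two axioms hold. One, NIAS, concerns the
DM's use of her information. The other, NBPS, forbids rearranging posteriors
across menus so that the joint frequencies of actions and states are unchanged
while the prior appears as a new posterior.

Mensch's proof, the only one I know of, works posterior by posterior. It
therefore carries, besides the sender's utility $u$, a supporting hyperplane
$\lambda_A$ for every menu $A$. For necessity, the hyperplanes come from the
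concavification theorem and are combined with a perturbation of the data. For
sufficiency, the axiom is encoded in a matrix, Farkas' lemma produces $u$ and
all the $\lambda_A$, and the resulting inequalities are translated back into
optimality.

I compare whole signals instead, which removes the hyperplanes from both
directions. Necessity becomes a single inequality: the sender does not gain by
perturbing his signal and running it again whenever the prior comes up. For
sufficiency, $u$ is the only unknown, and it can be written down as the point
of an explicit convex set nearest to the origin. The proof uses only that a
polytope is the convex hull of its vertices and that a nonempty closed subset
of Euclidean space has a shortest element. It also shows that NBPS can be
replaced by a simpler test, and it applies without further work to
state-independent senders and to varying priors.

\section{Related Literature}

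The theorem belongs to a line of revealed preference tests in the tradition of
\citet{afriat}. NIAS is due to \citet{cm}, and \citet{cd} and \citet{denti}
pair it with a second axiom to characterize models of costly attention. The
finite sets of posteriors in NBPS come from \citet{lm}. Like Mensch, I use
their observation that a posterior can be split into extreme points of a
best-response region. Describing a signal by the joint distribution of actions
and states is the obedience approach of \citet{bm}, which \citet{doval} apply
to a different rationalization problem.

Once whole signals are compared, the task is to fit an expected utility to
finitely many weak and strict comparisons, as in \citet{fishburn} and
\citet{shapiro}. The geometric fact behind this is the key theorem of
\citet{tucker}; see also \citet{bt}. Step 3 of the sufficiency proof
establishes that fact in one paragraph, and I claim no novelty for it.
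Separating a compact set from a subspace is familiar from arbitrage theory
\citep{hp}. The vector I construct is, up to scale, the maximum-margin
direction of \citet[Section 2]{jt}, who study logistic regression. What the
present paper contributes is the reduction of Mensch's theorem to that one
paragraph, together with the direct argument for necessity.

\section{Preliminaries}

Let $\Omega$ be a finite set of states with prior $p_0$. Let $\mathcal A$ be a
finite collection of finite menus, whose union is the action set $X$. The
analyst knows the DM's utility $v:X\times\Omega\to\mathbb R$. A
\emph{dataset} gives, for each $A\in\mathcal A$, choice probabilities
$\sigma_A:\Omega\to\Delta(A)$. The beliefs at which $a$ is a best response in
$A$ form the set
\[
C_{A,a}=\Big\{p\in\Delta(\Omega):
\sum_\omega [v(a,\omega)-v(b,\omega)]\,p(\omega)\ge0
\text{ for all } b\in A\Big\}.
\]

A \emph{signal} at $A$ is a finitely supported distribution $\pi$ over pairs
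$(a,p)\in A\times\Delta(\Omega)$. Its \emph{mean} $\mu(\pi)\in\Delta(\Omega)$
and its \emph{outcome} $m(\pi)\in\mathbb R^{X\times\Omega}$ are
\[
\mu(\pi)=\sum_{a,p}\pi(a,p)\,p,
\qquad
m(\pi)(a,\omega)=\sum_p\pi(a,p)\,p(\omega).
\]
A sender with utility $u\in\mathbb R^{X\times\Omega}$ earns
$U(\pi)=u\cdot m(\pi)$. The maps $\mu$, $m$ and $U$ are linear in $\pi$.

A pair $(a,p)$ is \emph{obedient} if $p\in C_{A,a}$. A signal is
\emph{feasible} if it is supported on obedient pairs and has mean $p_0$. When
$p_0\in C_{A,a}$, the point mass $s_a$ on $(a,p_0)$ is feasible, and I call it
a \emph{silent} signal at $A$.

For each action with $\sigma_A(a):=\sum_\omega\sigma_A(a|\omega)p_0(\omega)>0$,
the \emph{revealed posterior} is
$p_{A,a}(\omega)=\sigma_A(a|\omega)p_0(\omega)/\sigma_A(a)$. The
\emph{revealed signal} $\pi^*_A$ puts probability $\sigma_A(a)$ on
$(a,p_{A,a})$, so its mean is $p_0$. A menu is \emph{informative} if one of its
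revealed posteriors differs from $p_0$.

\begin{defn}\label{def:consistent}
The dataset is \emph{consistent with nontrivial Bayesian persuasion} if there
is a utility $u$ such that, at every $A\in\mathcal A$,
\begin{enumerate}
\item[(i)] $\pi^*_A$ is feasible and maximizes $U$ among feasible signals;
\item[(ii)] if $A$ is informative, then $U(\pi^*_A)>U(s_a)$ for every silent
signal $s_a$ at $A$.\footnote{Mensch writes the sender's problem with one
posterior per action. This gives the same outcomes, since the posteriors
attached to $a$ can be averaged within the convex set $C_{A,a}$. Condition (ii)
is his requirement that the sender strictly gain over providing no
information, when the DM breaks ties in the sender's favor.}
\end{enumerate}
\end{defn}

A \emph{polytope} is a bounded set defined by finitely many weak linear
inequalities. It has finitely many extreme points and is their convex
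hull.\footnote{If $x$ is not extreme, take a segment in the polytope with $x$
in its interior and extend it as far as possible. At each endpoint, the
constraints binding at $x$ still bind, and so does at least one more. Induction
on the number of slack constraints writes $x$ as a mixture of extreme points.
Distinct extreme points have distinct sets of binding constraints, since
otherwise the segment joining them could be extended past both.} In
particular, an obedient pair $(a,p)$ can be replaced by a lottery with mean $p$
over pairs $(a,q)$ with $q\in\ext(C_{A,a})$. This \emph{splitting} preserves
the obedience, mean and outcome of a signal.

\section{Illustrative Example}

The judge and prosecutor of \citet{kg} show how the sender's utility will be
found.

\medskip\noindent\textbf{Example 1:} A defendant is guilty with probability
$1/3$, and conviction is a best response when guilt has probability at least
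$1/2$. Record an outcome as $(x,y)$, where $x/6$ is the probability that he is
innocent and convicted, and $y/6$ that he is guilty and convicted. The feasible
outcomes form the triangle with vertices $(0,0)$, $(0,2)$ and $(2,2)$. The
first vertex is silence.

Suppose the analyst observes $(1,2)$. Subtracting the vertices gives $(1,2)$,
$(1,0)$ and $(-1,0)$. The sender's utility must be nonnegative on all three
differences and positive on the first. The last two cancel, so it must vanish
on the horizontal axis $L$. The shortest vector in $(1,2)+L$ is $u=(0,2)$. This
is a sender who cares only about convicting the guilty, and he rationalizes the
observation.

Suppose instead that the analyst observes $(1,1)$. The differences are $(1,1)$,
$(1,-1)$ and $(-1,-1)$. Now the comparison with silence is itself canceled by
another, so no sender who finds $(1,1)$ optimal strictly prefers it to silence.
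With several menus, the differences from all of them go into one list, and the
role of NBPS is to exclude cancellations of this second kind.

\section{Rationalization of Bayesian Persuasion}

\subsection{Axiomatization}

\begin{axiom}[No Improving Action Switches (NIAS)]
Whenever $\sigma_A(a)>0$, we have $p_{A,a}\in C_{A,a}$.
\end{axiom}

Thus NIAS says that every revealed signal is feasible. For the second axiom,
let
\[
P_{A,a}=\ext(C_{A,a})\cup\big(\{p_0\}\cap C_{A,a}\big).
\]
A \emph{prior/outer point (POP) signal} at $A$ is a signal supported on the
finitely many pairs $(a,p)$ with $p\in P_{A,a}$. Its mean need not be $p_0$.

\begin{axiom}[No Balanced POP Signals (NBPS)]
There do not exist menus $A_1,\dots,A_n\in\mathcal A$ (repetitions allowed),
weights $\beta_i>0$, signals $\pi_i$ with
$\supp(\pi_i)\subseteq\supp(\pi^*_{A_i})$, and POP signals $\tilde\pi_i$ at
$A_i$, such that
\begin{gather}
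\sum_i\beta_i\,m(\pi_i)=\sum_i\beta_i\,m(\tilde\pi_i),\label{outcome}\\
\mu(\pi_i)=\mu(\tilde\pi_i)\quad\text{for every } i,\label{mean}\\
\tilde\pi_i(a,p_0)>0\quad\text{for some $a$ and some $i$ with $A_i$
informative.}\label{prior}
\end{gather}
\end{axiom}

\noindent\textbf{Remark 1:} These are Mensch's three conditions in vector
notation, with terms of weight zero dropped. At two points I follow his
explanation of the axiom rather than his displayed formulas.

First, \eqref{prior} counts only informative menus. His display sums over all
menus, but his text and proof count the prior only where it was not already a
revealed posterior. (He sets aside menus that reveal both $p_0$ and another
posterior. They are covered here.)

Second, his formula for $P_{A,a}$ does not add $p_0$ when $p_{A,a}=p_0$. At an
uninformative menu this makes no difference, by splitting. But he also sets
$p_{A,a}=p_0$ by convention when $a$ is unchosen, and the theorem would fail if
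the exception applied to such actions. To see this, take two states with
$p_0=1/2$. Let $a,b,c$ be optimal on $[0,\frac13]$, $[\frac13,\frac23]$,
$[\frac23,1]$, respectively, and let $d$ be strictly dominated. Suppose the DM
learns the state at $\{a,b,c\}$ and always chooses $b$ at $\{a,b,c,d\}$. The
two menus have the same feasible signals, so the data are inconsistent. Yet
with the exception, no POP signal could put weight on $p_0$, and both axioms
would hold.

\subsection{Main Theorem}

\begin{theorem}[\citealp{mensch}, Theorem 1]\label{main}
NIAS and NBPS are jointly necessary and sufficient for a dataset to be
consistent with nontrivial Bayesian persuasion.
\end{theorem}

The proof is in the Appendix. For necessity, the sender can always trade a
little of $\pi_i$ for a little of $\tilde\pi_i$, and then run his original
signal again if $\tilde\pi_i$ returns the prior. Since this does not pay,
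$\tilde\pi_i$ is worth no more than $\pi_i$, and strictly less in the case
\eqref{prior}. But \eqref{outcome} makes the two equally valuable on average.

Sufficiency follows Example 1. List the differences between each observed
outcome and the outcomes of the extreme alternatives at the same menu. Let $L$
be the span of the differences that can be canceled, and $Q$ the convex hull of
the rest. The sender's utility is the shortest vector in $Q+L$.

That argument invokes NBPS only with $\pi_i=\pi^*_{A_i}$. As a result, the
weights, the repeated menus and the signals $\pi_i$ can all be dropped from the
test.

\begin{cor}\label{pooled}
Under NIAS, a dataset is inconsistent with nontrivial Bayesian persuasion
exactly when there are feasible signals $\rho_A$, one for each menu, such that
$\sum_A m(\rho_A)=\sum_A m(\pi^*_A)$ and $\rho_A$ puts positive weight on the
posterior $p_0$ at some informative menu $A$.
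\end{cor}

\section{Discussion and Extensions}

\subsection{Transparent motives}

The proof uses only that $m$ is linear, that it is preserved by splitting, and
that $U=u\cdot m$. For a state-independent utility $u\in\mathbb R^X$, the
action marginal $\bar m(\pi)(a)=\sum_p\pi(a,p)$ has the same three properties.
Writing $\bar m$ for $m$ in \eqref{outcome} and in the Appendix therefore proves
Theorem 2 of \citet{mensch}, read as in Remark 1.

\subsection{Varying the priors}

No step compares the priors of different menus. One may therefore let $A$ index
observations, each consisting of a menu and a prior, and read $p_0$ as the
prior of the observation at hand. With the same reading, this proves Theorem 4
of \citet{mensch}. I do not treat his Theorem 3, on posterior means.

\section{Conclusion}

At the level of outcomes, the sender is an expected utility maximizer who
chooses from one polytope per menu and, when he speaks, strictly prefers his
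choice to silence. NBPS says that none of these strict comparisons is canceled
by the weak ones. When it holds, a nearest-point problem delivers a sender who
explains the data.

\pagebreak
\appendix
\section*{Appendix: Proofs}

\section{Proofs from Section 5}

\subsection{Proof of Theorem \ref{main}: Necessity}

Let $u$ satisfy Definition \ref{def:consistent}. NIAS holds because each
$\pi^*_A$ is feasible. Suppose that \eqref{outcome}--\eqref{prior} hold. Fix
$i$, write $\pi^*=\pi^*_{A_i}$ and $t_a=\tilde\pi_i(a,p_0)$, and let
$\varepsilon$ be the smallest positive probability in $\pi^*$. With sums running
over the silent signals at $A_i$, put
\[
\rho=(\pi^*-\varepsilon\pi_i)
+\varepsilon\Big(\tilde\pi_i-\sum_a t_a s_a\Big)
+\varepsilon\sum_a t_a\,\pi^*.
\]
Each of the three terms is a nonnegative measure on obedient pairs. The total
mass is $1$, and the mean is $p_0$ by \eqref{mean}. So $\rho$ is feasible, and
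$U(\rho)\le U(\pi^*)$ rearranges to
\[
U(\pi_i)-U(\tilde\pi_i)\ \ge\ \sum_a t_a\,[\,U(\pi^*)-U(s_a)\,].
\]
The right side is nonnegative for every $i$ by Definition
\ref{def:consistent}(i), and positive for the $i$ in \eqref{prior} by
Definition \ref{def:consistent}(ii). Hence
$\sum_i\beta_i[U(\pi_i)-U(\tilde\pi_i)]>0$, contrary to \eqref{outcome}.
\hfill$\square$

\subsection{Proof of Theorem \ref{main}: Sufficiency}

\noindent\emph{Step 1: Finitely many comparisons.} The feasible POP signals at
$A$ form a polytope. Let $E_A$ be its set of extreme points, which includes the
silent signals because they are point masses. Define the finite set
\[
D=\{m(\pi^*_A)-m(\rho): A\in\mathcal A,\ \rho\in E_A\},
\]
and let $S\subseteq D$ consist of the vectors obtained with $A$ informative and
$\rho$ silent. By NIAS, each $\pi^*_A$ is feasible. By splitting, every feasible
signal at $A$ has the outcome of a feasible POP signal, and hence of a mixture
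of $E_A$. So it suffices to find $u$ with $u\cdot d\ge0$ on $D$ and
$u\cdot d>0$ on $S$.

\medskip\noindent\emph{Step 2: The axiom.} Let $K$ be the set of nonnegative
combinations of $D$, and call $d\in D$ \emph{reversible} if $-d\in K$. No
element of $S$ is reversible. Otherwise there would be a relation
\begin{equation}\label{relation}
\sum_i\beta_i\,[\,m(\pi^*_{A_i})-m(\rho_i)\,]=0,
\qquad \beta_i>0,\quad \rho_i\in E_{A_i},
\end{equation}
with $A_1$ informative and $\rho_1$ silent. Then $\pi_i=\pi^*_{A_i}$ and
$\tilde\pi_i=\rho_i$, which all have mean $p_0$, would violate NBPS.

\medskip\noindent\emph{Step 3: The utility.} It remains to find $u$ that is zero
on the reversible elements of $D$ and positive on the others. If all are
reversible, take $u=0$. Otherwise, let $L$ be the span of the reversible
elements and $Q$ the convex hull of the others. We have $L\subseteq K$, since
$\pm d\in K$ for reversible $d$. It follows that $0\notin Q+L$: if
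$\sum_d\alpha_d\,d+\ell=0$, where the sum is a mixture of irreversible elements
and $\ell\in L$, then any $e$ with $\alpha_e>0$ would satisfy
\[
-e=\frac1{\alpha_e}\Big(\sum_{d\ne e}\alpha_d\,d+\ell\Big)\in K.
\]
The set $Q+L$ is convex, and it is closed because $Q$ is compact and $L$ is
closed. Let $u\neq0$ be its shortest element. For $z\in Q+L$ and $t\in(0,1]$ we
have $\|u+t(z-u)\|^2\ge\|u\|^2$. Expanding, dividing by $t$ and letting $t\to0$
gives $u\cdot(z-u)\ge0$. For reversible $d$, take $z=u\pm d$ to get
$u\cdot d=0$. For any other $d\in D$, take $z=d$ to get
$u\cdot d\ge\|u\|^2>0$. \hfill$\square$

\subsection{Proof of Corollary \ref{pooled}}

Given such signals $\rho_A$, split their posteriors other than $p_0$. The
resulting POP signals, paired with the revealed signals and given unit weights,
violate NBPS. So the dataset is inconsistent by Theorem \ref{main}.

Conversely, suppose that NIAS holds and the dataset is inconsistent. By Steps 1
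and 3, some element of $S$ is reversible, so a relation \eqref{relation} holds
with $A_1$ informative and $\rho_1$ silent. Scale it so that $\sum_i\beta_i=1$,
and set
\[
\rho_A=\pi^*_A+\sum_{i:\,A_i=A}\beta_i\,(\rho_i-\pi^*_A).
\]
Each $\rho_A$ is a mixture of feasible signals, their outcomes sum to
$\sum_A m(\pi^*_A)$ by \eqref{relation}, and $\rho_{A_1}$ puts weight at least
$\beta_1$ on $p_0$. \hfill$\square$

\end{document}
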